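\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{Fragment Percolation and a Two-Thirds Law for Localized Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Percolation on the eigenvector matrix of a disordered chain produces fragments, and a vanishing fragment fraction has been proposed as a signature of many-body localization. We determine how small fragments of fixed fidelity can be, whatever procedure selects them. For interacting hard-core bosons on $L$ sites with strong disorder $W$, every sample has at most $\exp[C(WL)^{2/3}]$ disjoint fragments. Typical percolation fragments therefore have fractal dimension one at any finite disorder, and exponential fragmentation requires $W\gtrsim\sqrt L$. The bound is optimal. If eigenstate density correlations decay, we construct fragments of fidelity close to one and fraction $\exp(-cL^{2/3})$ that cover almost all of Fock space. Without interaction no assumption is needed, and at strong disorder the logarithm of the maximal number of fragments is of exact order $\min\{L,(WL)^{2/3}\}$.
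\end{abstract}
\maketitle

\paragraph{Introduction.--}
An isolated interacting system usually forgets its initial state~\cite{ETH}, whereas a particle in a random chain remains near its starting point~\cite{Anderson}. Many-body localization (MBL) is the survival of such memory in the presence of interactions~\cite{BAA}, and is commonly described by local integrals of motion (LIOMs)~\cite{LIOM}. Its status in the standard random-field chain is still debated, and numerical estimates of the critical disorder have kept moving upward~\cite{Morningstar,Sierant}. The proofs in Refs.~\cite{Imbrie,Borgnia} concern related chains and use a level-spacing assumption or singular disorder distributions.

Several works describe MBL as a breakup of Fock space, in analogy with the exact fragmentation of constrained models~\cite{HSF}. In Ref.~\cite{Roy} nonresonant transitions are deleted, and a classical percolation transition is found. References~\cite{Pietracaprina,DeTomasi,Prelovsek} obtain clusters from decimation, strong interactions and resonance conditions, and Ref.~\cite{Modak} studies the connectivity of an energy shell. These constructions drop part of the tunneling. Deng~\cite{Deng} instead applied percolation to the exact eigenvector matrix. His data for $L\le16$ suggest that above $W_c\approx12$--$13$ a vanishing fraction of this matrix reproduces the dynamics, with a scaling exponent $\nu\approx2$. To our knowledge it has not been shown that such fragments persist at large $L$, or how small they can be.

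Motivated by Ref.~\cite{Deng}, we address both questions analytically. We prove that the number of disjoint fragments of fixed fidelity is at most $\exp(CL^{2/3})$, for every interaction and every disorder sample (Theorem~1). This covers all percolation cutoffs and all other selection rules. We then show that an insulator has $\exp(cL^{2/3})$ such fragments (Theorem~2). For the noninteracting chain the two bounds match unconditionally, including their dependence on strong disorder (Theorem~3). For the interacting chain the upper bound is unconditional, and the lower bound assumes the decay of correlations that characterizes MBL.

\paragraph{Model.--}
We take hard-core bosons on an open chain with an even number $L$ of sites. The Hamiltonian is $H=T+H_0$, with
\begin{align}
T&=-\sum_{i<L}(b_i^\dagger b_{i+1}+\mathrm{h.c.}),\nonumber\\
H_0&=V\sum_{i<L}n_in_{i+1}+\sum_i\epsilon_in_i .
\label{eq:H}
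\end{align}
The half-filled sector has dimension $\cN=\binom{L}{L/2}\ge2^L/\sqrt{2L}$. In this sector $|j\rangle$ denotes a Fock state, $\{|\alpha\rangle\}$ is an orthonormal eigenbasis, and $\psi_\alpha(j)=\langle j|\alpha\rangle$. One hop changes $H_0$ by at most
\begin{equation}
\Gamma=1+|V|+\max_i|\epsilon_{i+1}-\epsilon_i| .
\end{equation}
In the random model the $\epsilon_i$ are independent and uniform in $[-W,W]$, so $\Gamma\le1+|V|+2W$. Randomness is not used before Theorem~3. Unless a dependence is stated, $C$ and $c$ are positive absolute constants that may change from line to line.

\paragraph{Percolating procedure.--}
A \emph{fragment} is a pair $(A,B)$, where $A$ is a set of Fock states and $B$ is a set of eigenstates. Its fraction ratio is $\eta=|A|/\cN$. Its weight and fidelity are
\begin{equation}
w=\sum_{j\in A,\,\alpha\in B}|\psi_\alpha(j)|^2,\qquad
f(A,B)=\frac{w}{\sqrt{|A||B|}} ,
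\end{equation}
with fidelity zero if either set is empty. This is the block norm of Ref.~\cite{Deng}, normalized so that an exactly invariant block has fidelity one. Two fragments are disjoint if they share neither Fock states nor eigenstates. For $0<f\le1$, let $M_f$ be the largest possible number of disjoint fragments with fidelity at least $f$.

The procedure of Ref.~\cite{Deng} joins $j$ to $\alpha$ when $|\psi_\alpha(j)|$ reaches a cutoff $\mu$, and takes the connected components as fragments. We scan all cutoffs and let $\eta_f(j)$ be the smallest fraction ratio of a component that contains $j$ and has fidelity at least $f$. The whole matrix, obtained at $\mu=0$, always qualifies. We define $\eta_{typ}$ by averaging $\ln\eta_f(j)$ uniformly over $j$ and exponentiating.

Lowering $\mu$ only merges components, so any two components are nested or disjoint. Among those with fidelity at least $f$ and $\eta\le e^{-s}$, the maximal ones are therefore disjoint, and there are at most $M_f$ of them. Hence
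\begin{equation}
\frac{\#\{j:\eta_f(j)\le e^{-s}\}}{\cN}\le M_fe^{-s},\qquad
\eta_{typ}\ge\frac1{eM_f}.
\label{eq:eta}
\end{equation}
The second inequality follows by integrating $\min\{1,M_fe^{-s}\}$ over $s>0$.

\paragraph{Fragments in a single sample.--}
Our first result holds for arbitrary on-site energies.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $L$, $V$, $\{\epsilon_i\}$ and $0<f\le1$,}
\begin{equation}
\ln M_f\le Cf^{-4}(\Gamma L)^{2/3}.
\label{eq:upper}
\end{equation}

The projector on a faithful fragment overlaps a conserved operator. We show that this forces it to overlap the low-energy states of an auxiliary ferromagnet, and then we count those states. The ferromagnet is, up to a choice of local terms, the ``super-Hamiltonian'' of Moudgalya and Motrunich~\cite{MM}, who related its spectrum to relaxation in noisy circuits. Here we need it to control a single Hamiltonian at infinite time. For the use of graph expansion in fragmented dynamics see also Ref.~\cite{Han}.

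We regard operators on the full Fock space as vectors, with $\langle v,v'\rangle=\Tr v^\dagger v'$ and the associated norm. Operators on the half-filled sector are extended by zero. For an interval $I$, let $\mathfrak A_I$ be the algebra of number-conserving operators supported in $I$. Let $1-q_I$ be the orthogonal projection onto the operators that commute with $\mathfrak A_I$. Then $q_I$ acts only on the sites of $I$, and $q_I\le q_{I'}$ for $I\subset I'$. Summing over nearest-neighbor bonds $b$, set
\begin{equation}
\cK=\sum_bq_b .
\end{equation}
For $|I|\ge2$ the bond algebras generate $\mathfrak A_I$. Thus $q_I$ and $\sum_{b\subset I}q_b$ have the same kernel, and in finite dimension this gives
\begin{equation}
q_I\le C_{|I|}\sum_{b\subset I}q_b .
\label{eq:local}
\end{equation}
A diagonal operator $F$ is a function $F(j)$, and $q_bF=\frac12(1-\sigma_b)F$, where $\sigma_b$ exchanges the two sites of $b$. So $\cK$ preserves the diagonal operators of each sector and acts on them as the spin-$1/2$ Heisenberg ferromagnet.

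Call $\cO=\sum_xO_x$ a \emph{local sum of strength $g$} if each $O_x$ acts only on $I_x=[x-r,x+r]\cap[1,L]$, with
\[
O_x=q_xO_xq_x,\qquad\|O_x\|\le g,\qquad q_x:=q_{I_x}.
\]
The range $r\ge1$ will always be bounded by an absolute constant. The commutator of two local sums of strengths $g$ and $g'$ is a local sum of strength $Cgg'$, since only overlapping terms contribute and $q_I$ increases with $I$. The next estimate is a relative bound of the type used in stability proofs~\cite{BHM}.

\medskip\noindent\textbf{Lemma 1.} \emph{A local sum of strength $g$ satisfies $\|\cO v\|\le Cg\|(\cK+1)v\|$ for every $v$.}

\emph{Proof.} Expand $\|\cO v\|^2=\sum_{x,y}\langle O_xv,O_yv\rangle$. By Eq.~\eqref{eq:local}, the pairs with overlapping intervals contribute at most $Cg^2\sum_x\|q_xv\|^2\le Cg^2\langle v,\cK v\rangle$. A pair with disjoint intervals contributes at most $g^2\langle v,q_xq_yv\rangle$. Apply Eq.~\eqref{eq:local} to both factors and use
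\[
\sum_{b\cap b'=\emptyset}q_bq_{b'}=\cK^2-\cK-\sum_b\{q_b,q_{b+1}\}\le\cK^2+\cK .
\]
The total is at most $Cg^2\|(\cK+1)v\|^2$. \hfill$\square$

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\lambda\ge1$, and let $F$ be a diagonal operator in the spectral subspace $\cK>\lambda$. If $[Q,H]=0$, then}
\begin{equation}
|\langle Q,F\rangle|\le C(\Gamma^2/\lambda)^{1/12}\|Q\|\,\|F\| .
\label{eq:smooth}
\end{equation}

\emph{Proof.} Put $T(t)=e^{iH_0t}Te^{-iH_0t}$, $\cT(t)=[T(t),\,\cdot\,]$ and $\cT=\cT(0)$. Each term of $T(t)$ is a hop multiplied by a phase that depends on at most four sites. This phase differs from one by at most $\Gamma|t|$. Hence $\cT(t)$ is a local sum of strength $C$, and $\cT(t)-\cT$ is a local sum of strength $C\Gamma|t|$.

Let $\cU(t)$ be the unitary solution of $i\partial_t\,\cU=\cT(t)\cU$ with $\cU(0)=1$. Since $[F,H_0]=0$,
\[
\langle F,\cU(t)F\rangle=\langle F,F(t)\rangle,\qquad F(t)=e^{-iHt}Fe^{iHt}.
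\]
Lemma~1 applied to $[\cK,\cT(t)]$, together with Gronwall's inequality, gives
\begin{equation}
\|(\cK+1)\cU(t)v\|\le C\|(\cK+1)v\|,\quad 0\le t\le1 .
\label{eq:growth}
\end{equation}

Let $\cD v=\frac12\sum_i(v-Z_ivZ_i)$, where $Z_i=2n_i-1$. This self-adjoint local sum multiplies $|j\rangle\langle k|$ by the Hamming distance between $j$ and $k$. Three iterations of the Heisenberg equation give
\begin{align}
\cU^\dagger(t)\cD\,\cU(t)={}&\cD+i\int_0^t\!ds\,[\cT(s),\cD]\nonumber\\
&-\int_0^t\!ds\int_0^s\!ds'\,[\cT(s'),[\cT(s),\cD]]+\mathcal R .
\label{eq:dyson}
\end{align}
The remainder $\mathcal R$ is a triple time integral of triple commutators conjugated by $\cU$. We apply Eq.~\eqref{eq:dyson} to a diagonal operator $G$, for $0<t\le1$, and treat the terms in order.

First, $\cD G=0$. Next, $[\cT(s),\cD]G=-2\cT(s)G$, and
\begin{equation}
\|\cT(s)G\|^2=\sum_b\|(1-\sigma_b)G\|^2=4\|\cK^{1/2}G\|^2 .
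\label{eq:dirichlet}
\end{equation}
In the double integral we replace both time arguments by zero. By Lemma~1 the error is at most $C\Gamma t^3\|(\cK+1)G\|$. The resulting integrand is
\[
[\cT,[\cT,\cD]]G=(\cD-4)\cT^2G .
\]
The operator $\cT^2G$ has components at Hamming distance $0$, $2$ and $4$, and the last is annihilated by $\cD-4$. The diagonal component is $4\cK G$. An entry at distance two equals $G(j)-2G(l)+G(k)$, where $j\to l\to k$ are hops on adjacent bonds. Each hop belongs to boundedly many such paths, so by Eq.~\eqref{eq:dirichlet} this component has norm at most $C\|\cK^{1/2}G\|$. Finally, Lemma~1 and Eq.~\eqref{eq:growth} give $\|\mathcal RG\|\le Ct^3\|(\cK+1)G\|$. Altogether,
\begin{multline}
\|\cU^\dagger\cD\,\cU G-8t^2\cK G\|\\
\le Ct\|\cK^{1/2}G\|+C\Gamma t^3\|(\cK+1)G\| .
\label{eq:key}
\end{multline}

Normalize $\|F\|=1$ and choose $G=\cK^{-1}F$. Then $\|\cK^{1/2}G\|\le\lambda^{-1/2}$ and $\|(\cK+1)G\|\le2$. Take the inner product of the vector in Eq.~\eqref{eq:key} with $\cU^\dagger F$. The first term drops out because $\cD F=0$, leaving
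\[
|\langle F,F(t)\rangle|\le C\big[(t\sqrt\lambda)^{-1}+\Gamma t\big].
\]
The left side is also at most one, so $(t\sqrt\lambda)^{-1}$ may be replaced by its square root. For $\tau\le1$ the average $\bar F=\tau^{-1}\int_0^\tau F(t)\,dt$ then obeys
\[
\|\bar F\|^2\le\frac2\tau\int_0^\tau|\langle F,F(t)\rangle|\,dt
\le C\big[(\tau\sqrt\lambda)^{-1/2}+\Gamma\tau\big].
\]
For $\tau=\Gamma^{-2/3}\lambda^{-1/6}$ this is at most $C(\Gamma^2/\lambda)^{1/6}$. Since $Q$ is conserved, $\langle Q,F\rangle=\langle Q,\bar F\rangle$, and Eq.~\eqref{eq:smooth} follows. \hfill$\square$

\medskip
The next lemma is a finite-size form of the magnon estimate of the free energy, whose sharp thermodynamic version is proved in Ref.~\cite{NS}. Comparison with the total spin of a block is also used in Ref.~\cite{CGS}. We give a direct proof.

\medskip\noindent\textbf{Lemma 3.} \emph{On half-filled diagonal operators, $\cK$ has at most $\exp(C\lambda^{1/3}L^{2/3})$ eigenvalues in $[0,\lambda]$, counted with multiplicity.}

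\emph{Proof.} Identify this space with the $S^z=0$ sector of $L$ spins. For an interval $I$ let $\cK_I=\sum_{b\subset I}q_b$, and write its total spin as $S_I=|I|/2-m_I$. The exchange $\sigma_{ik}$ of two sites of $I$ is a product of neighboring exchanges in which each bond occurs at most twice. The triangle and Cauchy--Schwarz inequalities give $\frac12(1-\sigma_{ik})\le4|I|\cK_I$. On the other hand,
\[
\sum_{i<k\in I}\frac{1-\sigma_{ik}}2=\frac{m_I(|I|+1-m_I)}2\ge\frac{m_I|I|}4 .
\]
Hence $\cK_I\ge m_I/(8|I|^2)$.

Bisect the chain repeatedly, as evenly as possible, until only single sites remain. At depth $k$ there are at most $2^k$ intervals with two or more sites. They are disjoint and have length at most $2\ell_k$, where $\ell_k=L2^{-k}$. If $I$ splits into $I'$ and $I''$, put $d_I=S_{I'}+S_{I''}-S_I$. These commuting operators have nonnegative integer eigenvalues, and $d_I\le m_I$. By the Clebsch--Gordan rule, a list of their eigenvalues specifies at most one state with $S^z=0$. For each $k$,
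\[
\cK\ge\frac1{32\ell_k^2}\sum_{I\text{ at depth }k}d_I .
\]
Fix $\beta>0$ and put $y_k=\ell_k/\sqrt\beta$. Add these inequalities with weights $\frac14\min\{y_k,y_k^{-1}\}$, whose sum is at most one. This gives
\[
\beta\cK\ge\sum_kx_k\!\!\sum_{I\text{ at depth }k}\!\!d_I,\qquad
x_k=\frac{\min\{y_k^{-1},y_k^{-3}\}}{128}.
\]
Summing freely over all $d_I\ge0$, we obtain
\[
\ln\Tr e^{-\beta\cK}\le\frac L{\sqrt\beta}\sum_k\frac{-\ln(1-e^{-x_k})}{y_k}\le\frac{CL}{\sqrt\beta}.
\]
The last sum is bounded uniformly because the $y_k$ are dyadic. Its terms are $O(y^{-1}e^{-1/(128y)})$ for small $y$ and $O(y^{-1}\ln y)$ for large $y$. The number of eigenvalues in $[0,\lambda]$ is thus at most $\exp(\beta\lambda+CL/\sqrt\beta)$. Choose $\beta=(L/\lambda)^{2/3}$. \hfill$\square$

\medskip
\emph{Proof of Theorem 1.} Take $M$ disjoint fragments $(A_a,B_a)$ of fidelity at least $f$. Let $F_a$ and $Q_a$ be the projectors on $A_a$ and $B_a$, scaled to unit norm. The $F_a$ are diagonal and orthonormal, the $Q_a$ commute with $H$, and $\langle Q_a,F_a\rangle\ge f$. Let $\Pi$ project onto the half-filled diagonal operators with $\cK\le\lambda$. Lemma~2, applied to $F_a-\Pi F_a$, gives
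\[
f\le\|\Pi F_a\|+C(\Gamma^2/\lambda)^{1/12}.
\]
Choose $\lambda=C_1\Gamma^2f^{-12}$, with $C_1\ge1$ so large that the last term is at most $f/2$. As in the easy direction of the higher-order Cheeger inequality~\cite{LOT}, orthonormality gives
\[
Mf^2/4\le\sum_a\|\Pi F_a\|^2\le\Tr\Pi .
\]
Lemma~3 now yields Eq.~\eqref{eq:upper}. \hfill$\square$

\paragraph{Fragments in an insulator.--}
For the converse we need a criterion of localization. Define
\begin{align}
\rho_{ik}&=\frac1{\cN}\sum_\alpha\big(\langle n_in_k\rangle_\alpha-\langle n_i\rangle_\alpha\langle n_k\rangle_\alpha\big),\nonumber\\
\xi_x^2&=\sum_{i\le x<k}(k-i)|\rho_{ik}| .
\end{align}
The length $\xi_x$ belongs to the bond $(x,x+1)$. It is a local version of the polarization length of Kohn and of Resta and Sorella~\cite{Kohn}, which has also been studied for MBL~\cite{Faugno}. We call a sample \emph{$\xi$-insulating}, with $\xi>0$, if $\xi_x\le\xi$ on at least $L/2$ bonds. The other bonds are unrestricted, so rare thermal regions are allowed.

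\medskip\noindent\textbf{Theorem 2.} \emph{For each $0<\delta\le1/2$ there is $c_\delta>0$ with the following property. Suppose that a sample is $\xi$-insulating and that
\[
\Lambda:=\min\{L,(L/\xi)^{2/3}\}\ge c_\delta^{-1}\ln L .
\]
Then there are disjoint fragments, each with fidelity at least $1-\delta$ and $\eta\le e^{-c_\delta\Lambda}$, that together contain at least $(1-\delta)\cN$ Fock states. In particular $M_{1-\delta}\ge\frac12e^{c_\delta\Lambda}$.}

\medskip
The idea is to label states by $m$ long-wavelength density modes. In an eigenstate each normalized mode has variance of order $(m\xi/L)^2$. A well-chosen partition tolerates a total variance of order one, which gives $m\sim(L/\xi)^{2/3}$. We build this partition by correlated sampling~\cite{sampling}, following its use in parallel repetition and in the construction of foams~\cite{foams}.

\emph{Proof.} Set
\[
\theta=\delta^2/9,\quad p=\big\lceil(L\xi^2/\theta^2)^{1/3}\big\rceil,\quad m=\lfloor L/(4p)\rfloor .
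\]
Then $m\ge\theta^{2/3}\Lambda/8-1$. For small enough $c_\delta$ the hypothesis ensures
\begin{equation}
\sqrt{2L}\,e^{-m/80}\le\theta,\qquad m/80\ge c_\delta\Lambda .
\label{eq:m}
\end{equation}

\emph{Modes.} From the bonds with $\xi_x\le\xi$, form $m$ consecutive groups of $2p$ bonds. For group $l$, let the profile $u^{(l)}_i$ start at zero, rise by $h_l$ across each of the first $p$ bonds, and fall by $h_l$ across each of the last $p$. It is constant across all other bonds. The profiles have disjoint supports. Fix $h_l>0$ by $\sum_i(u_i^{(l)})^2=1/16$. The values $h_l,2h_l,\dots,ph_l$ all occur, so $h_l^2\le3/(16p^3)$.

Let $Y_l=\sum_iu_i^{(l)}Z_i$. Write $Y(j)$ and $Y(\alpha)$ for the vectors of expectation values of $Y_1,\dots,Y_m$. Draw $(j,\alpha)$ with probability $|\psi_\alpha(j)|^2/\cN$; both marginals are uniform. Particle conservation gives $\sum_k\rho_{ik}=0$. For each mode the mean of $[Y_l(j)-Y_l(\alpha)]^2$ is therefore
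\[
-4\sum_{i<k}\rho_{ik}(u_i-u_k)^2\le4\sum_x\xi_x^2(u_{x+1}-u_x)^2\le\frac{3\xi^2}{2p^2},
\]
where the first inequality is Cauchy--Schwarz. Summing over modes, the mean of $|Y(j)-Y(\alpha)|^2$ is at most $L\xi^2/p^3\le\theta^2$.

\emph{Labels.} For $y\in\mathbb R^m$ define a probability distribution on $z\in\{\pm1\}^m$ by
\[
\pi_y(z)=2^{-m}\prod_l(1+z_l\sin2y_l).
\]
It is the square of the unit vector with components $a_y(z)=\prod_l(\cos y_l+z_l\sin y_l)/\sqrt2$. The $m$ partial derivatives of $a_y$ are orthonormal. The total variation distance $d$ between $\pi_y$ and $\pi_{y'}$ thus satisfies $d\le|a_y-a_{y'}|\le|y-y'|$.

Draw one sequence of independent uniform points $(z^{(n)},t_n)\in\{\pm1\}^m\times[0,1]$. Give $y$ the label $z^{(n)}$, for the first $n$ with $t_n<\pi_y(z^{(n)})$. This label has distribution $\pi_y$. The labels of $y$ and $y'$ agree if the first point under either graph lies under both. That has probability $(1-d)/(1+d)\ge1-2d$. Labeling $j$ by $Y(j)$ and $\alpha$ by $Y(\alpha)$, we find that their labels differ with probability at most $2\theta$.

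\emph{Sizes.} Let $S_z=\{j:2^m\pi_{Y(j)}(z)\ge e^{m/40}\}$. The uniform half-filled measure is at most $\sqrt{2L}$ times the measure in which the $Z_i$ are independent fair signs. Denote averages in the latter by $\EE_0$. There the $Y_l$ are independent and symmetric, so $\EE_0\,2^m\pi_Y(z)=1$. Markov's inequality and Eq.~\eqref{eq:m} give
\begin{equation}
|S_z|/\cN\le\sqrt{2L}\,e^{-m/40}\le e^{-c_\delta\Lambda}.
\label{eq:size}
\end{equation}
The probability that $j$ receives a label $z$ with $j\notin S_z$ is at most
\begin{multline*}
\sqrt{2L}\,e^{m/80}\,\EE_0\sum_z\sqrt{2^{-m}\pi_Y(z)}\\
=\sqrt{2L}\,e^{m/80}\prod_l\EE_0\max\{|\cos Y_l|,|\sin Y_l|\}.
\end{multline*}
Since $|4u_i^{(l)}|\le1$, we have $\EE_0\cos4Y_l=\prod_i\cos4u_i^{(l)}\le e^{-1/2}$. Two applications of Cauchy--Schwarz then bound each factor by
\[
\Big[\tfrac12+\tfrac12\sqrt{(1+e^{-1/2})/2}\,\Big]^{1/2}<0.974<e^{-1/40}.
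\]
By Eq.~\eqref{eq:m}, the probability in question is at most $\theta$.

\emph{Fragments.} Let $A_z$ consist of the Fock states in $S_z$ with label $z$, and let $B_z$ consist of the eigenstates with label $z$. These fragments are disjoint and obey the size bound~\eqref{eq:size}. Averaged over the random sequence, their weights $w_z$ sum to at least $(1-3\theta)\cN$. Fix a sequence for which this inequality holds. Then $\sum_z|A_z|\ge(1-3\theta)\cN$ and
\[
\sum_z\big(|A_z|+|B_z|-2w_z\big)\le6\theta\cN .
\]
Each term is nonnegative, and a fragment of fidelity below $1-\delta$ contributes at least $\delta|A_z|$. After discarding these fragments, at least $(1-3\theta-6\theta/\delta)\cN\ge(1-\delta)\cN$ Fock states remain. \hfill$\square$

\paragraph{Scaling and the MBL transition.--}
We now turn to the random model and write $\EE$ for the disorder average.

\medskip\noindent\textbf{Theorem 3.} \emph{Fix $f,\kappa\in(0,1)$.}

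\emph{(a) Fix $V$ and $W$, and suppose that for some $K,\gamma>0$, uniformly in $L$ and $i\ne k$,
\begin{equation}
\EE|\rho_{ik}|\le K|i-k|^{-3-\gamma}.
\label{eq:decay}
\end{equation}
Then for all large $L$, with probability at least $1-\kappa$,
\[
cL^{2/3}\le\ln M_f\le CL^{2/3},
\]
where $c,C>0$ do not depend on $L$.}

\emph{(b) For $V=0$, Eq.~\eqref{eq:decay} holds for every $W>0$.}

\emph{(c) For $V=0$, all $W\ge16$ and all $L\ge L_0$, with probability at least $1-\kappa$,
\begin{equation}
c\le\frac{\ln M_f}{\min\{L,(WL)^{2/3}\}}\le C,
\label{eq:law}
\end{equation}
where $c$, $C$ and $L_0$ depend only on $f$ and $\kappa$.}

\emph{Proof.} The upper bounds follow from Theorem~1 and $M_f\le2^L$. For the lower bounds we use Theorem~2 with $\delta=\min\{1-f,1/2\}$. It suffices to find $\xi$ such that each bond has $\xi_x>\xi$ with probability at most $\kappa/2$. Markov's inequality for the number of such bonds then shows that the sample is $\xi$-insulating with probability at least $1-\kappa$.

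(a) At most $d$ pairs at distance $d$ straddle a given bond. Thus $\EE\xi_x^2\le K\sum_dd^{-1-\gamma}$, and an $L$-independent $\xi$ suffices.

(b) The spectrum is almost surely simple, since its discriminant is a nonzero polynomial in the $\epsilon_i$. By the Jordan--Wigner transformation, the eigenstates are Slater determinants of real orbitals $\phi_a$ with energies $e_a$. For $i\ne k$, Wick's theorem gives
\[
|\rho_{ik}|\le R_{ik}^2,\qquad R_{ik}:=\sum_a|\phi_a(i)\phi_a(k)|\le1 .
\]
For independent, identically distributed potentials with a bounded density of compact support, the Kunz--Souillard theorem states that $\EE R_{ik}\le K'e^{-|i-k|/\zeta}$, with $K'$ and $\zeta$ independent of $L$~\cite{KS,AW}. This implies Eq.~\eqref{eq:decay}.

(c) We need $\xi\le C_\kappa/W$. Distant pairs are controlled by the fractional-moment bound~\cite{AW}
\begin{equation}
\EE R_{ik}\le(1+2/W)(4/W)^{|i-k|/2},
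\label{eq:fm}
\end{equation}
whose derivation we recall. For $i<k$, the eigenvalue equation gives $\phi_a(k)=\phi_a(i)\prod_{x=i+1}^kg_x(e_a)$, where $g_x(E)=[\epsilon_x-E-g_{x+1}(E)]^{-1}$ and $g_{L+1}=0$. Averaging over $\epsilon_{i+1},\epsilon_{i+2},\dots$ in this order gives $\EE\prod_x|g_x(E)|^{1/2}\le(2/\sqrt W)^{k-i}$. For $h\ge0$ independent of $\epsilon_i$, spectral averaging gives
\[
\int d\epsilon_i\sum_a\phi_a(i)^2h(e_a)=\int h(E)\,dE .
\]
As $|e_a|\le W+2$, it follows that $\EE\sum_a|\phi_a(i)|^{3/2}|\phi_a(k)|^{1/2}$ is at most the right side of Eq.~\eqref{eq:fm}. The mirror estimate and Cauchy--Schwarz prove Eq.~\eqref{eq:fm}.

For $W\ge16$, the pairs with $k-i\ge4$ therefore contribute at most $C/W^2$ to $\EE\xi_x^2$. With probability at least $1-\kappa/4$, their contribution to $\xi_x^2$ is at most $C/(\kappa W^2)$.

At most six pairs remain. Since $\sum_a\phi_a(i)^2(e_a-\epsilon_i)^2\le2$, Cauchy--Schwarz gives $|\epsilon_i-\epsilon_k|R_{ik}\le2\sqrt2$. With probability at least $1-\kappa/4$, all these pairs have $|\epsilon_i-\epsilon_k|\ge\kappa W/24$. On both events together, $\xi_x^2\le C/(\kappa W)^2$. \hfill$\square$

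\medskip
For $V\neq0$, Eq.~\eqref{eq:decay} is an assumption, which we do not prove. It is a standard consequence of MBL: exponentially localized LIOMs with sufficiently rare exceptions imply decay faster than any power~\cite{Borgnia}.

These results constrain the percolation picture of the transition. By Eqs.~\eqref{eq:eta} and~\eqref{eq:upper}, the typical fragment size $N_b=\eta_{typ}\cN$ obeys
\begin{equation}
\frac{\ln N_b}{\ln\cN}\ge1-Cf^{-4}\Gamma^{2/3}L^{-1/3}
\end{equation}
in every sample of the interacting chain. The fractal dimension of the fragments thus tends to one at every finite $W$, on both sides of any MBL transition. An exponentially small fraction, $\eta_{typ}\le e^{-aL}$, requires
\begin{equation}
\Gamma\ge c\,a^{3/2}f^6\sqrt L .
\end{equation}
So at fixed $V$ there is no finite critical disorder for exponential fragmentation at fixed fidelity. At $V=0$, Eq.~\eqref{eq:law} shows that $W\sim\sqrt L$ is exactly the scale at which $M_f$ becomes exponential.

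Theorem~1 also applies to clusters obtained by deleting nonresonant hops. At fixed $W$ and $V$, disjoint clusters of exponentially small fraction and fixed fidelity can cover only an exponentially small part of Fock space, whichever eigenstates are assigned to them.

\paragraph{Conclusions and outlook.--}
A localized chain does contain faithful fragments of vanishing fraction, as proposed in Ref.~\cite{Deng}. The optimal decay for fragments covering most of Fock space is $\exp[-\Theta(L^{2/3})]$. No interaction, finite disorder or choice of cutoff makes it faster. Because Theorem~1 depends on the potential only through $\Gamma$, it also holds for quasiperiodic and tilted chains.

We have not located the MBL transition, and the bounds are asymptotic rather than quantitative at $L\le16$. They concern the block fidelity and all but a small fraction of initial states. They do not decide the behavior of the N\'eel state alone, or of fragments selected only by the entanglement tolerance used in Ref.~\cite{Deng}. The fragments of Theorem~2 are also not generated by an amplitude cutoff. It would be interesting to know whether a cutoff can attain the two-thirds law, and how $L^{-2/3}\ln M_f$ behaves as the transition is approached.

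\begin{thebibliography}{99}
\bibitem{ETH} J. M. Deutsch, Phys. Rev. A \textbf{43}, 2046 (1991); M. Srednicki, Phys. Rev. E \textbf{50}, 888 (1994).
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{BAA} I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. \textbf{95}, 206603 (2005); D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. \textbf{321}, 1126 (2006).
\bibitem{LIOM} M. Serbyn, Z. Papi\'c, and D. A. Abanin, Phys. Rev. Lett. \textbf{111}, 127201 (2013); D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B \textbf{90}, 174202 (2014).
\bibitem{Morningstar} A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, and D. A. Huse, Phys. Rev. B \textbf{105}, 174205 (2022).
\bibitem{Sierant} P. Sierant, M. Lewenstein, A. Scardicchio, L. Vidmar, and J. Zakrzewski, arXiv:2403.07111.
\bibitem{Imbrie} J. Z. Imbrie, J. Stat. Phys. \textbf{163}, 998 (2016).
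\bibitem{Borgnia} D. S. Borgnia \emph{et al.}, arXiv:2612.43760. For the decay of eigenstate correlations see Theorem I.2 there.
\bibitem{HSF} P. Sala, T. Rakovszky, R. Verresen, M. Knap, and F. Pollmann, Phys. Rev. X \textbf{10}, 011047 (2020); V. Khemani, M. Hermele, and R. Nandkishore, Phys. Rev. B \textbf{101}, 174204 (2020).
\bibitem{Roy} S. Roy, D. E. Logan, and J. T. Chalker, arXiv:1812.05115; S. Roy, J. T. Chalker, and D. E. Logan, arXiv:1812.06101.
\bibitem{Pietracaprina} F. Pietracaprina and N. Laflorencie, Ann. Phys. \textbf{435}, 168502 (2021).
\bibitem{DeTomasi} G. De Tomasi, D. Hetterich, P. Sala, and F. Pollmann, Phys. Rev. B \textbf{100}, 214313 (2019).
\bibitem{Prelovsek} P. Prelov\v sek, M. Mierzejewski, J. Krsnik, and O. S. Bari\v si\'c, arXiv:2010.12295.
\bibitem{Modak} I. Modak, R. Narayanan, F. Evers, and S. Bera, arXiv:2510.19510.
\bibitem{Deng} X. Deng, \emph{Fragment Percolating and Many Body Localization Transition}, arXiv:2103.01187.
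\bibitem{MM} S. Moudgalya and O. I. Motrunich, arXiv:2309.15167.
\bibitem{Han} Y. Han, X. Chen, and E. Lake, arXiv:2401.11294.
\bibitem{BHM} S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. \textbf{51}, 093512 (2010).
\bibitem{NS} M. Napi\'orkowski and R. Seiringer, arXiv:1912.01967.
\bibitem{CGS} M. Correggi, A. Giuliani, and R. Seiringer, Commun. Math. Phys. \textbf{339}, 279 (2015).
\bibitem{LOT} J. R. Lee, S. Oveis Gharan, and L. Trevisan, J. ACM \textbf{61}, 37 (2014).
\bibitem{Kohn} W. Kohn, Phys. Rev. \textbf{133}, A171 (1964); R. Resta and S. Sorella, Phys. Rev. Lett. \textbf{82}, 370 (1999).
\bibitem{Faugno} W. N. Faugno and T. Ozawa, arXiv:2311.12280.
\bibitem{sampling} J. Kleinberg and \'E. Tardos, J. ACM \textbf{49}, 616 (2002); T. Holenstein, Theory Comput. \textbf{5}, 141 (2009).
\bibitem{foams} R. Raz, SIAM J. Comput. \textbf{40}, 771 (2011); G. Kindler, R. O'Donnell, A. Rao, and A. Wigderson, in \emph{Proceedings of FOCS 2008}, p. 189.
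\bibitem{KS} H. Kunz and B. Souillard, Commun. Math. Phys. \textbf{78}, 201 (1980).
\bibitem{AW} M. Aizenman and S. Warzel, \emph{Random Operators: Disorder Effects on Quantum Spectra and Dynamics} (AMS, Providence, 2015), Chaps. 5--7 and 12.
\end{thebibliography}
\end{document}
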